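\documentclass[reprint,twocolumn,nofootinbib,amsmath,amssymb,aps]{revtex4-1}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\coh}{\mathrm{coh}}
\newcommand{\inc}{\mathrm{inc}}
\newcommand{\sig}{\mathrm{sig}}
\begin{document}

\title{Measuring the gravitational-wave background from stellar-mass binary black holes without a noise model}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The phase-coherent search for the binary black hole background measures a duty cycle, the fraction of data segments that contain a merger. It combines so many segments that very small errors in the noise model or in the Bayesian evidence can bias the answer. These errors have been corrected one at a time and checked on mock data, with no guarantee that a bias does not remain. We show that they can be removed together. At the true duty cycle, coincident data with incoherent injections have exactly the same distribution as time-shifted data with coherent injections. For two detectors with independent noise, one of which is locally stationary, this identity gives an exactly unbiased estimating equation and confidence intervals that are valid for any amount of data. The noise spectra, glitches and evidence errors may be arbitrary. We derive the smallest asymptotic error that any analysis can achieve without knowing the noise, and we construct an estimator that attains it for every noise distribution. We also bound the information lost relative to an ideal search with perfectly known noise.
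\end{abstract}

\maketitle

\section{Introduction}

Most binary black hole (BBH) mergers are too distant to be detected one by one. Together they form an intermittent gravitational-wave background. The cross-correlation search~\cite{AllenRomano} requires little knowledge of the detector noise, but it ignores the phase evolution of the signals. Smith \& Thrane~\cite{SmithThrane} showed that a much more sensitive search is obtained by computing a Bayes factor for each short segment and fitting for the duty cycle $\xi$.

The difficulty is that the Bayes factors must be very accurate. Uncertainty in the noise power spectral density (PSD)~\cite{TalbotThrane} and the finite duration of the segments~\cite{Windows} both affect them. Kou et al.~\cite{Kou25} combined corrections for these effects with a glitch model and recovered the injected duty cycle from 3000 segments. They noted that their procedure carries no guarantee of being unbiased, and left this as an open problem. A further bias was later found in studies with about a million segments: the scatter of nested-sampling evidences can inflate $\xi$ by an order of magnitude. The correction proposed in Ref.~\cite{Kou26} assumes log-normal scatter of known width and removes the bias at leading order. The fast likelihood of Boybeyi, Mandic \& Romano~\cite{BMR1,BMR2} avoids sampling over extrinsic parameters and scales to a year of data, but it assumes stationary Gaussian noise.

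In this work we obtain a guarantee for the duty cycle itself, without computing a correct likelihood. We use the Bayes factors only to rank data, and we calibrate the ranking with an exact identity between injections and time shifts. There are three results.
\begin{enumerate}
\item The resulting equation for $\xi$ is exactly unbiased for arbitrary noise distributions and any ranking statistic. It gives confidence intervals with guaranteed coverage at every $\xi$ (Theorems~\ref{thm:balance} and~\ref{thm:coverage}).
\item Solving such an equation gives the smallest asymptotic error achievable when the noise is unknown, including the constant (Theorem~\ref{thm:minimax}).
\item An explicit statistic, built from the Bayes factors already used in Ref.~\cite{Kou25}, loses a bounded fraction of the information of the ideal search. Errors in those Bayes factors cost variance and do not bias the equation (Theorem~\ref{thm:price}).
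\end{enumerate}

Time shifts and injections are standard tools for rate estimation~\cite{FGMC}. In that setting the shifted data stand in for pure noise, although they contain the real signals. This contamination is usually either ignored or reduced by removing loud events~\cite{Capano}, and removal is not possible for a sub-threshold population. Our identity accounts for it exactly. A related correction for synchronous spikes in pairs of neurons appears in Ref.~\cite{Platkiewicz}. In Fourier form, the identity uses a cancellation of independent errors that is familiar from repeated-measurement models~\cite{Kotlarski,Kato}. To our knowledge, its use as an injection scheme and the resulting precision bounds are new.

Section~\ref{sec:method} sets out the data model. Section~\ref{sec:systematics} shows that the existing likelihood can produce a false detection even with exact evidences. Section~\ref{sec:solution} presents the identity and the confidence intervals, Section~\ref{sec:sensitivity} gives the sensitivity, and Section~\ref{sec:summary} discusses limitations. Longer derivations are in the appendices. All results are analytic, and we report no simulations.

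\section{Method}\label{sec:method}

\subsection{A single data frame}

We call a \emph{frame} all of the strain that the pipeline reads to produce one number. It includes the analysis segment and any off-source data used to estimate the PSD. We write a frame as
\begin{equation}
d=(x,y)=(n_1,n_2)+s ,
\end{equation}
where $x$ and $y$ are finite vectors of samples from the two detectors. The noise $n_a$ in detector $a$ has an unknown probability distribution $F_a$, which need not be Gaussian. Glitches are part of $F_a$.

Suppose that signals from $k$ segments can reach the frame. Segment $r$ contains a merger with probability $\xi$, independently of the others. The population model fixes the distribution $\Pi^{(r)}$ of the response $(h_1,h_2)$ to that merger. The total signal $s$ then has distribution
\begin{equation}\label{eq:mu}
\mu^\xi=\big[(1-\xi)\delta+\xi\Pi^{(1)}\big]*\cdots*\big[(1-\xi)\delta+\xi\Pi^{(k)}\big].
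\end{equation}
Here $*$ is convolution and $\delta$ is a point mass at zero. The case $k=1$ is the usual mixture model, with signal-free off-source data. Taking $k>1$ allows for signals that cross segment boundaries or contaminate the PSD estimate.

Let $\mu_1^\xi$ and $\mu_2^\xi$ be the single-detector marginals of $\mu^\xi$. The true duty cycle is $\xi_0$, and we write $\mu=\mu^{\xi_0}$. The frame and its two halves have distributions
\begin{equation}\label{eq:P}
P=(F_1\otimes F_2)*\mu,\qquad P_a=F_a*\mu_a ,
\end{equation}
where $\otimes$ denotes the joint distribution of independent variables.

\subsection{Combining multiple frames}

For $k=1$, the standard analysis multiplies the factors $1-\xi+\xi B(d_i)$, where $B=\cZ_s/\cZ_n$ is the ratio of signal and noise evidences. To allow for glitches, Refs.~\cite{SmithThrane,Kou25} use
\begin{multline}\label{eq:glitchy}
\mathcal L=\xi(1-\xi_1)(1-\xi_2)\cZ_s\\
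+(1-\xi)\prod_{a=1,2}\big[(1-\xi_a)\cZ_n^{(a)}+\xi_a\cZ_g^{(a)}\big].
\end{multline}
Here $\xi_a$ is a glitch duty cycle, and $\cZ_g^{(a)}$ is the evidence for a BBH-like waveform in detector $a$ alone.

We instead group the frames into batches of $K\ge2$ and make the following assumptions.
\begin{itemize}
\item[(A1)] The noise of detector 1, the noise of detector 2 and the signals are mutually independent. Signals in different frames are independent, with distribution $\mu$.
\item[(A2)] Within each batch, the frames of at least one detector share a noise distribution. Different batches are independent.
\item[(A3)] The responses are bounded and have zero mean, and $C=\sum_r\E_{\Pi^{(r)}}[h_1h_2^{\mathsf T}]$ is not the zero matrix.
\end{itemize}
Assumption (A2) lets the noise change freely between batches, and lets frames within a batch be correlated. Assumption (A3) is needed only to ensure that $\xi$ can be measured. The population of Ref.~\cite{Kou25} has bounded responses, and a uniform polarization angle gives zero mean. The condition $C\neq0$ says that the signals are correlated between the detectors.

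\section{Systematic errors}\label{sec:systematics}

\subsection{Sources of systematic error}

For $N$ noise-only segments, the slope of the mixture log-likelihood at $\xi=0$ is $\sum_i[B(d_i)-1]$. An exact Bayes factor has unit mean in noise. If the computed one has mean $1+b$, the slope acquires a drift $Nb$, while its fluctuations grow only as $\sqrt N$. Any $b>0$ therefore leads eventually to a false detection. PSD errors, windowing, sampler scatter and glitches can all contribute to $b$. A test on a finite mock data set can limit $b$ only to the precision of that test.

\subsection{Demonstration}\label{sec:demo}

The glitch model in Eq.~\eqref{eq:glitchy} does not remove this problem, even if the evidences are computed exactly. Consider an idealized population of $n_w$ equally likely waveforms. Each appears in both detectors and is loud enough to be identified without error. Suppose that there are no signals, and that each detector independently has a glitch with probability $g$. Every glitch resembles the first waveform.

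A segment has no glitch, a glitch in detector 1 only, a glitch in detector 2 only, or a glitch in both. Equation~\eqref{eq:glitchy} assigns these outcomes the likelihoods
\begin{align*}
&(1-\xi)(1-\xi_1)(1-\xi_2),\\
&(1-\xi)\xi_1(1-\xi_2)/n_w,\qquad (1-\xi)(1-\xi_1)\xi_2/n_w,\\
&\xi(1-\xi_1)(1-\xi_2)/n_w+(1-\xi)\xi_1\xi_2/n_w^2 .
\end{align*}
On the face $\xi=0$, the expected log-likelihood is largest at $\xi_1=\xi_2=g$. Its derivative with respect to $\xi$ at that point is
\begin{equation}
n_w(1-g)^2-1 .
\end{equation}
If this is positive, no global maximum lies on the face. By compactness, the same gap persists on a strip $\xi\le\xi_*$ with $\xi_*>0$. The four observed frequencies converge to their expectations, so with uniform priors the posterior probability of the strip tends to zero. The search then reports a background that is not there. The cause is that chance coincidences of similar glitches look more coherent than the glitch prior predicts.

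\section{Addressing systematic error}\label{sec:solution}

\subsection{Balancing injections against time shifts}

A \emph{coherent injection} at a trial value $\xi$ adds a draw from $\mu^\xi$ to a frame. An \emph{incoherent injection} adds independent draws from $\mu_1^\xi$ and $\mu_2^\xi$ to the two detectors. A \emph{time shift} pairs $x_i$ with $y_j$ for $i\ne j$.

Coincident data contain coherent real signals. A time shift turns them into incoherent ones. If we inject the missing kind into each data set at the true rate, both data sets contain one population of each kind. They are then statistically indistinguishable, whatever the noise may be.

To use this, let $T(d)\in[0,1]$ be any statistic computed from a frame. Define its averages over injections,
\begin{align}
T^{\coh}_\xi(d)&=\int T(d+s)\,d\mu^\xi(s),\\
T^{\inc}_\xi(d)&=\int T(d+s)\,d(\mu_1^\xi\otimes\mu_2^\xi)(s).
\end{align}
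The \emph{balance function} of a batch is
\begin{multline}\label{eq:U}
U(\xi)=\frac1K\sum_i T^{\inc}_\xi(x_i,y_i)\\
-\frac1{K(K-1)}\sum_{i\ne j}T^{\coh}_\xi(x_i,y_j).
\end{multline}
We estimate the duty cycle by solving $U(\xi)=0$, after averaging over batches.

\begin{theorem}\label{thm:balance}
Assume (A1).

(a) For any $F_1$ and $F_2$, the identity
\begin{equation}\label{eq:identity}
P*(\mu_1^\xi\otimes\mu_2^\xi)=(P_1\otimes P_2)*\mu^\xi
\end{equation}
holds at $\xi=\xi_0$. Under (A3) it holds at no other $\xi$.

(b) Let $\delta_a$ be the largest total variation distance between the noise distributions of two frames of detector $a$ in the batch. Then
\begin{equation}\label{eq:drift}
|\E\,U(\xi_0)|\le\delta_1\delta_2 .
\end{equation}
In particular, $\E\,U(\xi_0)=0$ under (A2).
\end{theorem}

\textit{Proof.} Equation~\eqref{eq:P} gives $P_1\otimes P_2=(F_1\otimes F_2)*(\mu_1\otimes\mu_2)$. Convolution is commutative, so at $\xi_0$ both sides of Eq.~\eqref{eq:identity} equal
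\begin{equation}\label{eq:R}
R=(F_1\otimes F_2)*\mu*(\mu_1\otimes\mu_2).
\end{equation}
Uniqueness is shown in Appendix~\ref{app:ident}.

For (b), define the bilinear form
\[
A(G_1,G_2)=\int T\,d\big[(G_1\otimes G_2)*\mu*(\mu_1\otimes\mu_2)\big],
\]
and let $F_{a,i}$ be the noise distribution in frame $i$. The terms in the first sum of Eq.~\eqref{eq:U} have means $A(F_{1,i},F_{2,i})$. Those in the second have means $A(F_{1,i},F_{2,j})$. Hence
\[
\E\,U(\xi_0)=\sum_{i\neq j}\frac{A(F_{1,i}-F_{1,j},\,F_{2,i}-F_{2,j})}{2K(K-1)} .
\]
Each argument is a difference of two probability measures multiplied by a number no larger than $\delta_a$. On pairs of probability measures, $A$ lies in $[0,1]$. Each numerator is therefore at most $2\delta_1\delta_2$ in magnitude. $\square$

Equation~\eqref{eq:drift} also covers the case in which both detectors drift: the bias is at most the product of the two drifts.

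For $k=1$, the balance function is a quadratic polynomial,
\begin{multline}\label{eq:quadratic}
U(\xi)=(1-\xi)^2Z_{00}+\xi(1-\xi)(Z_{10}+Z_{01})+\xi^2Z_{11}\\
-(1-\xi)S_0-\xi S_1 .
\end{multline}
The four $Z$'s are averages of $T$ over coincident data. Their subscripts show which detectors receive an independent single-detector waveform. The quantities $S_0$ and $S_1$ are averages over shifted data without and with a coherent waveform. The whole measurement reduces to these six numbers.

\subsection{Confidence intervals}

Let $U_m$ be the balance function of batch $m$. The injection averages and the sum over shifts may be replaced by random samples of any size. This leaves the mean of $U_m$ unchanged and keeps $|U_m|\le1$. For a fixed $\lambda\in(0,1)$, define
\begin{equation}
\mathcal E_M(\xi)=\frac12\sum_{\pm}\prod_{m=1}^M\big[1\pm\lambda U_m(\xi)\big].
\end{equation}

\begin{theorem}\label{thm:coverage}
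Assume (A1) and (A2). For every $\xi_0\in[0,1]$ and $\alpha\in(0,1)$, with probability at least $1-\alpha$ the set
\begin{equation}\label{eq:CI}
\{\xi:\ \mathcal E_M(\xi)<1/\alpha\}
\end{equation}
contains $\xi_0$ for all $M$ simultaneously.
\end{theorem}

\textit{Proof.} By Theorem~\ref{thm:balance}, each product at $\xi_0$ consists of independent positive factors with unit mean. Thus $\mathcal E_M(\xi_0)$ is a nonnegative martingale starting at one. Ville's inequality~\cite{Ville} states that such a process ever reaches $1/\alpha$ with probability at most $\alpha$. $\square$

This is the betting construction of Ref.~\cite{WSR} applied to Eq.~\eqref{eq:U}. The same proof allows $T$ and $\lambda$ to be retuned using earlier batches. A background is detected when the set excludes zero. No injections enter at $\xi=0$, so the false-alarm guarantee holds even if the population model is wrong.

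To see the width of the set, use $\ln(1+z)\ge z-z^2/[2(1-\lambda)]$ for $|z|\le\lambda$. Every $\xi$ in the set satisfies
\begin{equation}
\Big|\sum_m U_m(\xi)\Big|<\frac{\ln(2/\alpha)}{\lambda}+\frac{\lambda}{2(1-\lambda)}\sum_mU_m(\xi)^2 .
\end{equation}
For large $M$ and a well-chosen $\lambda$, the right side is about $\sqrt{2\ln(2/\alpha)}$ standard deviations of the sum. At $95\%$ confidence this factor is $2.72$, compared with $1.96$ for an asymptotic Gaussian interval.

\subsection{Treatment of the individual effects}

The proofs use no property of $T$ except its range. The only requirement is that the same pipeline be applied to coincident, shifted and injected frames.

\textit{Noise uncertainty and finite duration.} The PSD estimate and the window are functions of the frame, so they are part of $T$. A Whittle likelihood with an averaged PSD may be used with no reweighting.

\textit{Glitches.} These belong to $F_1$ and $F_2$, which are arbitrary. In the example of Section~\ref{sec:demo}, $U(0)$ has mean zero.

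\textit{Evidence errors.} If $T$ depends on a sampler seed, Theorem~\ref{thm:balance} applies to its average over seeds. The scatter may have any distribution, and the sampler may be biased.

\textit{Selection effects.} A veto or a cut on signal-to-noise ratio (SNR) is imposed by setting $T=0$ on rejected frames. No separate normalization is needed.

\section{Sensitivity}\label{sec:sensitivity}

\subsection{The best achievable precision}

We now take $N$ independent, identically distributed frames and treat them as one batch. The statistic $T$ may be any bounded function. With injections at $\xi_0$, define
\begin{align}
t_1(x)&=\int T^{\coh}(x,y')\,dP_2(y'),\nonumber\\
t_2(y)&=\int T^{\coh}(x',y)\,dP_1(x'),\nonumber\\
\phi_T(x,y)&=T^{\inc}(x,y)-t_1(x)-t_2(y)+t_0,\label{eq:phi}
\end{align}
where $t_0=\int t_1\,dP_1$. The function $\phi_T$ is the leading contribution of one frame to $U(\xi_0)$ (Appendix~\ref{app:variance}). Set
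\begin{equation}
D(T)=-\E\,U'(\xi_0),\qquad V(T)=\E\,\phi_T^2 .
\end{equation}
If $D\neq0$, the root of $U$ near $\xi_0$ has asymptotic variance $V/(ND^2)$. We therefore define the information per frame,
\begin{equation}
\cJ(T)=\frac{D(T)^2}{V(T)},\qquad \cJ=\sup_T\cJ(T),
\end{equation}
with $\cJ(T)=0$ if $V(T)=0$.

Let $\mathcal N_r$ be the set of models whose duty cycle is within $r$ of $\xi_0$ and whose noise distributions are within total variation distance $r$ of $F_1$ and $F_2$. The worst-case scaled error of an estimator $\hat\xi$ on this set is
\begin{equation}
\mathcal R_{N,r}=\sup_{\mathcal N_r}\,N\,\E(\hat\xi-\xi)^2 .
\end{equation}

\begin{theorem}\label{thm:minimax}
Assume (A1), (A3) and $0<\xi_0<1/2$. Then $0<\cJ<\infty$, and the following hold.

(a) If $F_1$ and $F_2$ have everywhere positive densities, every sequence of estimators satisfies
\[
\liminf_{N\to\infty}\mathcal R_{N,r}\ge1/\cJ\quad\text{for all }r>0 .
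\]

(b) There is a single sequence of estimators, obtained by solving a balance equation and using no knowledge of the noise, such that for every $(\xi_0,F_1,F_2)$,
\[
\lim_{r\to0}\limsup_{N\to\infty}\mathcal R_{N,r}\le1/\cJ .
\]
Moreover, $\sqrt N(\hat\xi-\xi_0)$ converges in distribution to a Gaussian with mean zero and variance $1/\cJ$.
\end{theorem}

The proofs are in Appendices~\ref{app:lower} and~\ref{app:upper}. Positive densities are automatic when the noise has an independent, nondegenerate Gaussian component. Part (a) applies to every analysis, including Bayesian analyses with flexible noise models. No method that must work for unknown noise can have a smaller asymptotic worst-case error than the balance equation.

\subsection{Comparison with the ideal search}

The estimator in Theorem~\ref{thm:minimax}(b) learns $T$ from a general family of functions, and this may require a great deal of data. A practical choice is available for $k=1$.

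Let $B$, $B_1$ and $B_2$ be the exact coherent and single-detector Bayes factors for the true noise, which we take to have positive densities. Write $\xi=\xi_0\in(0,1)$. The probability that a frame contains a signal is
\begin{equation}
q=\frac{\xi B}{1-\xi+\xi B}.
\end{equation}
We combine it with a coherence cut similar to that of Ref.~\cite{VeitchVecchio},
\begin{equation}\label{eq:Tstar}
T_*=q\,\mathbf 1\{B>B_1+B_2\}.
\end{equation}
Let $\E_{\sig}$ denote an average over frames that contain a signal, and define
\begin{equation}
\bar q=\E_{\sig}\,q,\quad
w=\frac1{\bar q}\,\E_{\sig}\Big[q\min\Big(1,\frac{B_1+B_2}{B}\Big)\Big].
\end{equation}
Let $\cI>0$ be the Fisher information for $\xi$ in the ideal search, which knows the noise exactly.

\begin{theorem}\label{thm:price}
For any bounded statistic $T$, let $\Delta^2=\int(T-T_*)^2dR$, with $R$ given by Eq.~\eqref{eq:R}. Then
\begin{equation}\label{eq:price}
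1-\frac{\cJ(T)}{\cI}\le\frac{1}{\xi(\bar q-\xi)}
\left[\sqrt{3\xi\bar q w}+\frac{3(\xi+\Delta)}{(1-\xi)^2}\right]^2 .
\end{equation}
\end{theorem}

The proof is in Appendix~\ref{app:price}. For $\xi\ll\bar q$ and $\Delta=0$, the bound is approximately $3w$. The average in $w$ is weighted by $q$, so signals that are too faint to carry information do not count. The loss is small when the informative candidates have coherent Bayes factors well above their single-detector ones. Imperfect evidences, or an imperfect guess for $\xi$ in Eq.~\eqref{eq:Tstar}, enter only through $\Delta$.

As a simple illustration, take one known waveform in Gaussian noise, with SNR $\rho_a$ in detector $a$. Then $B=B_1B_2$, and $\ln B_a$ has mean $\rho_a^2/2$ and variance $\rho_a^2$ when the signal is present. It follows that $\bar qw\le\sum_a2\Phi(-\rho_a/2)$, where $\Phi$ is the standard normal distribution function. For $\rho_1=\rho_2=5$ and $\xi=10^{-3}$ we have $\bar qw<0.025$ and $\bar q>0.99$. Equation~\eqref{eq:price} then shows that $T_*$ keeps more than $85\%$ of the ideal information.

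At $\xi=0$, with $B$ of finite variance, the comparison is exact. The function $\phi_T$ is then $T$ with its single-detector means removed, and Eq.~\eqref{eq:projection} gives
\begin{equation}
\cJ=\E\,(B-B_1-B_2+1)^2 .
\end{equation}
At $\xi=\xi_1=\xi_2=0$, the scores of Eq.~\eqref{eq:glitchy} are $B-1$, $B_1-1$ and $B_2-1$. Projecting out the last two leaves exactly this information. At that point, allowing for arbitrary noise costs no more Fisher information than fitting the two glitch duty cycles.

\subsection{Computational cost}

Suppose that each frame is used in $L$ randomly chosen shifts and in one injection of each of the four kinds in Eq.~\eqref{eq:quadratic}. This takes $L+5$ evaluations of $T$ per frame. With independent draws and $T\in[0,1]$, the variance of $U$ increases by at most
\begin{equation}
\frac1N\left[\frac1L\int T^2\,d(P_1\otimes P_2)+\xi^2\right].
\end{equation}
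The second term arises because each injected value has variance at most $1/4$, and the four squared weights sum to at most $4\xi^2$.

For $T_*$, the integral is at most $\xi\bar q+\xi^2$ (Appendix~\ref{app:price}). When $w$ and $\xi/\bar q$ are small, $V\simeq\xi\bar q$, so the fractional increase in variance is at most about $1/L$. These extra evaluations would be expensive with nested sampling. However, $T$ no longer has to be an accurate evidence, so a fast statistic such as that of Ref.~\cite{BMR2} can be used on non-Gaussian data without biasing the equation.

\section{Discussion and Summary}\label{sec:summary}

We have shown that the BBH duty cycle can be measured by balancing injections against time shifts. PSD uncertainty, finite-duration effects, glitches and evidence errors all cancel from the mean of the balance equation. The confidence intervals are valid for any amount of data, and the method attains the best asymptotic precision available without a noise model. We have not constructed the unbiased likelihood estimator sought in Ref.~\cite{Kou25}. Our results show that it is not needed to measure $\xi$.

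Some limitations remain. Noise that is correlated between the sites violates (A1). Simultaneous drift in both detectors is controlled by Eq.~\eqref{eq:drift}, but is not eliminated. A measurement of nonzero $\xi$ requires the injections to follow the true population, with correct waveforms and calibration. Theorems~\ref{thm:balance}(b) and~\ref{thm:coverage} use only the true signal distribution, so they also give joint confidence regions for $\xi$ and population hyperparameters. Our optimality result is for $\xi$ alone and assumes identically distributed frames.

The natural next step is to evaluate $\bar q$ and $w$ for a realistic population, which requires only coherent and single-detector evidences for injected signals. Equation~\eqref{eq:quadratic} can then be applied to detector data.

\appendix

\section{Uniqueness of the balance point}\label{app:ident}

Let $\chi_P(u,v)$ and $\chi_\xi(u,v)$ be the characteristic functions of $P$ and $\mu^\xi$. Both are nonzero near the origin. The noise factors cancel in the ratio
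\begin{equation}\label{eq:ratio}
\frac{\chi_P(u,v)}{\chi_P(u,0)\chi_P(0,v)}=\Gamma_{\xi_0}(u,v),
\end{equation}
where $\Gamma_\xi(u,v)=\chi_\xi(u,v)/[\chi_\xi(u,0)\chi_\xi(0,v)]$.

By (A3), we can fix $u$ and $v$ with $u^{\mathsf T}Cv=1$. Expanding the logarithm of each factor in Eq.~\eqref{eq:mu} gives
\begin{equation}\label{eq:expand}
\ln\Gamma_\xi(\epsilon u,\epsilon v)=-\xi\epsilon^2+O(\epsilon^3).
\end{equation}
The remainder and its $\xi$ derivative are uniform in $\xi\in[0,1]$, because the responses are bounded.

The Fourier transform of the difference between the two sides of Eq.~\eqref{eq:identity} is
\begin{equation}\label{eq:fourier}
\chi_P(u,0)\chi_P(0,v)\chi_\xi(u,0)\chi_\xi(0,v)\,[\Gamma_{\xi_0}-\Gamma_\xi].
\end{equation}
By Eq.~\eqref{eq:expand}, it vanishes near the origin only if $\xi=\xi_0$. This completes the proof of Theorem~\ref{thm:balance}(a).

At $(\epsilon u,\epsilon v)$ with small $\epsilon$, the $\xi$ derivative of Eq.~\eqref{eq:fourier} at $\xi_0$ is nonzero. Hence $D(T)\ne0$ when $T$ is the real or the imaginary part of $e^{i\epsilon(u\cdot x+v\cdot y)}$.

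\section{Variance and slope of the balance function}\label{app:variance}

By Eq.~\eqref{eq:identity}, $\E\phi_T=0$. Put $\psi=T^{\coh}-t_1-t_2+t_0$. Then
\begin{equation}\label{eq:hoeffding}
U(\xi_0)=\frac1N\sum_i\phi_T(d_i)-\sum_{i\neq j}\frac{\psi(x_i,y_j)}{N(N-1)},
\end{equation}
which is Hoeffding's decomposition~\cite{Hoeffding48}. The term $\psi(x_i,y_j)$ has zero mean given either $d_i$ or $d_j$. It is therefore uncorrelated with the first sum, and with all other terms of the second sum except $\psi(x_j,y_i)$. Since $\E\psi(x_1,y_2)^2\le\|T\|_\infty^2$,
\begin{equation}\label{eq:varU}
N\,\E\,U(\xi_0)^2\le V(T)+\frac{2\|T\|_\infty^2}{N-1}.
\end{equation}

Let $\nu$ be a finite signed measure with total mass zero and marginals $\nu_a$. Equation~\eqref{eq:phi} gives
\begin{multline}\label{eq:dual}
\int\phi_T\,d\nu=\int T\,d\big[\nu*(\mu_1\otimes\mu_2)\\
-(\nu_1\otimes P_2+P_1\otimes\nu_2)*\mu\big].
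\end{multline}

Write $\dot\mu$ for $\partial_\xi\mu^\xi$ at $\xi_0$. Expanding Eq.~\eqref{eq:mu} shows that $|\dot\mu|\le c\mu$, with $c=k/\min(\xi_0,1-\xi_0)$. Hence $(F_1\otimes F_2)*\dot\mu=\ell P$ for a bounded function $\ell$. This is the score of the ideal search, and $\cI=\E\ell^2$.

Now differentiate Eq.~\eqref{eq:identity}, varying the true and trial duty cycles together, and integrate against $T$. By Eq.~\eqref{eq:dual}, the terms from the data distributions give $\E[\phi_T\ell]$. The terms from the injections give $-D(T)$. Thus
\begin{equation}
D(T)=\E[\phi_T\ell].
\end{equation}

Let $H$ be the closure of the linear space $\{\phi_T\}$ in $L^2(P)$, and let $\ell_*$ be the orthogonal projection of $\ell$ onto $H$. With $\|\cdot\|$ the $L^2(P)$ norm, it follows that
\begin{align}
\cJ(T)&=\cI-\min_\gamma\|\ell-\gamma\phi_T\|^2,\quad \cJ=\|\ell_*\|^2,\label{eq:projection}\\
W(T)&\equiv2D(T)-V(T)=\cJ-\|\phi_T-\ell_*\|^2 .\label{eq:W}
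\end{align}
In particular $\cJ\le\cI<\infty$, and Appendix~\ref{app:ident} gives $\cJ>0$.

\section{Lower bound on the error}\label{app:lower}

We prove Theorem~\ref{thm:minimax}(a) by finding a change in the noise that mimics as much as possible of a change in $\xi$. This follows the least-favorable-submodel approach of semiparametric statistics~\cite{BKRW}.

\textit{The direction.} Put $\nu=(\ell-\ell_*)P$. It has total mass zero, and $\int\phi_T\,d\nu=0$ for every $T$. The measure in brackets in Eq.~\eqref{eq:dual} therefore vanishes.

For $\xi_0<1/2$, each factor $(1-\xi_0)\delta+\xi_0\Pi_a^{(r)}$ of $\mu_a$ has the convolution inverse
\[
\sum_{j\ge0}\frac{(-\xi_0)^j}{(1-\xi_0)^{j+1}}\,\big(\Pi^{(r)}_a\big)^{*j},
\]
which is a finite signed measure. Define $\sigma_a=\nu_a*\mu_a^{-1}$. Convolving the vanishing measure with $\mu_1^{-1}\otimes\mu_2^{-1}$ gives
\begin{equation}\label{eq:nu}
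\nu=(\sigma_1\otimes F_2+F_1\otimes\sigma_2)*\mu .
\end{equation}

Each $\sigma_a$ has total mass zero. It has a Lebesgue density because $\nu_a$ does, and so it has a density with respect to $F_a$. Given $\beta>0$, truncate this density at a large level $\Lambda$ to write $\sigma_a=\sigma_a'+\sigma_a''$ with
\[
|\sigma_a'|\le\Lambda F_a,\qquad|\sigma_a''|\le\beta G_a ,
\]
where $G_a$ is a probability measure.

\textit{The family.} For small $\eta>0$, consider the models
\begin{equation}
\xi=\xi_0+\tau,\qquad F_a^\tau=(1-\eta)(F_a-\tau\sigma_a)+\eta G_a .
\end{equation}
These are valid probability models for small $|\tau|$. They lie in $\mathcal N_r$ when $\eta$ and $|\tau|$ are small enough. At $\tau=0$, the data distribution is the sum of
\begin{align*}
Q_0&=(1-\eta)^2P,\\
Q_1&=\eta(1-\eta)(G_1\otimes F_2)*\mu,\\
Q_2&=\eta(1-\eta)(F_1\otimes G_2)*\mu,\\
Q_3&=\eta^2(G_1\otimes G_2)*\mu .
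\end{align*}
By Eq.~\eqref{eq:nu}, its $\tau$ derivative is the sum of
\begin{align*}
\dot Q_0&=(1-\eta)^2\ell_*P,\\
\dot Q_1&=\eta(1-\eta)\big[(G_1\otimes F_2)*\dot\mu-(G_1\otimes\sigma_2')*\mu\big],\\
\dot Q_2&=\eta(1-\eta)\big[(F_1\otimes G_2)*\dot\mu-(\sigma_1'\otimes G_2)*\mu\big],\\
\dot Q_3&=\eta^2(G_1\otimes G_2)*\dot\mu\\
&\quad-\eta(1-\eta)(G_1\otimes\sigma_2''+\sigma_1''\otimes G_2)*\mu .
\end{align*}
These satisfy $|\dot Q_j|\le(c+\Lambda)Q_j$ for $j=1,2$, and $|\dot Q_3|\le(c+2\beta/\eta)Q_3$.

In terms of densities, the Cauchy--Schwarz inequality gives $(\sum_j\dot Q_j)^2/\sum_jQ_j\le\sum_j\dot Q_j^2/Q_j$. The Fisher information of the family at $\tau=0$ is therefore at most
\begin{equation}\label{eq:infobound}
\cJ+2\eta(c+\Lambda)^2+(\eta c+2\beta)^2 .
\end{equation}
Choosing first $\beta$, then $\Lambda$, and then $\eta$ makes this arbitrarily close to $\cJ$.

\textit{The bound.} Relative to its value at $\tau=0$, the data density is a polynomial in $\tau$ with bounded coefficients. Its Fisher information is thus continuous near $\tau=0$. We use the van Trees inequality~\cite{GillLevit} in the following form. If a smooth family has information at most $\cI_{\max}$ on $|\tau|\le\tau_0$, then every estimator based on $N$ samples has worst-case mean squared error at least $(N\cI_{\max}+\pi^2/\tau_0^2)^{-1}$ on that interval. Let $N\to\infty$, then let $\tau_0\to0$, and apply Eq.~\eqref{eq:infobound}. $\square$

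\section{An estimator that attains the bound}\label{app:upper}

We prove Theorem~\ref{thm:minimax}(b) using a growing set of estimating equations, an idea used for efficiency bounds in Ref.~\cite{Chamberlain}.

We use Hoeffding's inequality~\cite{Hoeffding63}. Average a kernel with range of length $b$ over all ordered $j$-tuples of distinct frames among $n$. The result deviates from its mean by $z$ or more with probability at most $2\exp(-2\lfloor n/j\rfloor z^2/b^2)$. Below, ``with high probability'' means that the failure probability is $o(1/N)$, uniformly on $\mathcal N_r$ for a small fixed $r$. The symbol $\xi$ denotes the duty cycle of the model in $\mathcal N_r$ that generates the data, while $\cJ$ refers to the central model.

\textit{A complete set of statistics.} Let $T_1,T_2,\dots$ be bounded by one and include the sine and cosine of $u\cdot x+v\cdot y$ for all rational $u,v$. Any preferred statistics may be listed first.

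The span of the $\phi_{T_j}$ is dense in $H$. To see this, let $f\in H$ be orthogonal to all of them and put $\nu=fP$ in Eq.~\eqref{eq:dual}. The measure in brackets has a Fourier transform that vanishes on a dense set, so the measure is zero. Hence $f$ is orthogonal to $H$, and $f=0$.

\textit{A pilot estimate.} Set aside $\lceil\sqrt N\rceil$ frames. Use their empirical characteristic function to evaluate the left side of Eq.~\eqref{eq:ratio} at $(\epsilon u,\epsilon v)$, with $u^{\mathsf T}Cv=1$ and $\epsilon=N^{-1/15}$. Let $\tilde\xi$ be $-\epsilon^{-2}$ times the logarithm of its modulus, clipped to $[0,1]$.

For small $r$ and large $N$, the three characteristic functions are uniformly bounded away from zero. With high probability, their estimates have errors $O(N^{-1/5})$. Equation~\eqref{eq:expand} then gives
\[
|\tilde\xi-\xi|=O(\epsilon+N^{-1/5}\epsilon^{-2})=O(N^{-1/15}).
\]

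\textit{Choosing the statistic.} Put $\kappa=\lceil\ln N\rceil$. Consider the statistics $\sum_{j\le\kappa}c_jT_j$ with $\sum_j|c_j|\le\kappa$. The quantities $D(T_j)$ and $\E[\phi_{T_j}\phi_{T_l}]$ are polynomials in $\xi$ of bounded degree. Their coefficients are means of uniformly bounded kernels of at most five frames.

Estimate these coefficients from the pilot frames and substitute $\tilde\xi$ for $\xi$. With high probability, this estimates $W(T)$ in Eq.~\eqref{eq:W} with error $O(\kappa^2N^{-1/15})=o(1)$, uniformly over the class. Let $\hat T$ maximize the estimate.

Fix $0<\eta<\cJ/3$. By density, some finite combination $T^\circ$ has $W(T^\circ)>\cJ-\eta$ in the central model. The value $W(T^\circ)$ is continuous in $\xi$ and in total variation, so it exceeds $\cJ-2\eta$ throughout $\mathcal N_r$ for small $r$. For large $N$, $T^\circ$ belongs to the class. With high probability, therefore, $W(\hat T)\ge\cJ-3\eta$. Since $D^2/V\ge2D-V$ and $V\ge0$,
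\begin{equation}\label{eq:good}
\frac{D(\hat T)^2}{V(\hat T)}\ge\cJ-3\eta,\qquad D(\hat T)\ge\frac{\cJ-3\eta}2 .
\end{equation}

\textit{Solving the equation.} Form $U$ with $\hat T$ from the remaining frames. Let $\hat\xi$ be its smallest root in $[0,1]$ within $N^{-1/20}$ of $\tilde\xi$. If there is none, put $\hat\xi=\tilde\xi$.

Given the pilot frames, $U$ is a polynomial of degree at most $2k$ whose coefficients are averages of kernels of size $O(\kappa)$. With high probability, each coefficient is within $N^{-1/5}$ of its mean. Then $U(\xi)=O(N^{-1/5})$, and $U'=-D(\hat T)+O(\kappa N^{-1/20})$ throughout the search window. The window thus contains exactly one root, and the mean value theorem gives
\begin{equation}\label{eq:linear}
\hat\xi-\xi=[1+o(1)]\,U(\xi)/D(\hat T).
\end{equation}
The $o(1)$ term is uniform on the high-probability event. The complementary event contributes $o(1)$ to $N\E(\hat\xi-\xi)^2$.

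Equations~\eqref{eq:varU}, \eqref{eq:good} and~\eqref{eq:linear} now give $\limsup_N\mathcal R_{N,r}\le1/(\cJ-3\eta)$ for small $r$. Letting $\eta\to0$ proves the risk bound.

In the central model, $W(\hat T)\to\cJ$ in probability. By Eq.~\eqref{eq:W}, $\|\phi_{\hat T}-\ell_*\|\to0$ and $D(\hat T)\to\cJ$. Equations~\eqref{eq:hoeffding} and~\eqref{eq:linear} then give
\[
\sqrt N(\hat\xi-\xi_0)=\frac1{\cJ\sqrt N}\sum_i\ell_*(d_i)+o_P(1),
\]
and the central limit theorem completes the proof. $\square$

For a fixed $T$ with $D(T)\ne0$, the same root-finding step gives the variance $V/(ND^2)$ quoted in Section~\ref{sec:sensitivity}.

\section{Information lost relative to the ideal search}\label{app:price}

We prove Theorem~\ref{thm:price}. Let $\E_0$ denote an average over pure noise, and put $p=1-\xi+\xi B$ and $p_a=1-\xi+\xi B_a$. Then $P=p\,(F_1\otimes F_2)$ and $P_a=p_aF_a$. The ideal score is
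\[
\ell=\frac{B-1}{p}=\frac{q-\xi}{\xi(1-\xi)} .
\]
For any bounded $f$, we have $\E[qf]=\xi\,\E_0[Bf]=\xi\,\E_{\sig}f$. In particular, $\mathrm{Var}\,q=\xi(\bar q-\xi)$. Equation~\eqref{eq:projection} gives
\begin{equation}\label{eq:lossvar}
1-\frac{\cJ(T)}{\cI}\le\frac{\mathrm{Var}\big[q-\phi_T/(1-\xi)^2\big]}{\xi(\bar q-\xi)} .
\end{equation}

First take $T=T_*$. Define $\bar T_1(x)=\int T_*\,dF_2$ and $\bar T_2(y)=\int T_*\,dF_1$. Each of $T^{\inc}$, $t_1$ and $t_2$ averages over two possible signals, and both are absent with probability $(1-\xi)^2$. With $\theta=1-(1-\xi)^2\le2\xi$, we can therefore write
\[
T^{\inc}=(1-\xi)^2T_*+\theta f_0,\qquad t_a=(1-\xi)^2\bar T_a+\theta f_a ,
\]
where $f_0,f_1,f_2$ take values in $[0,1]$. Up to a constant,
\begin{multline}\label{eq:split}
q-\frac{\phi_{T_*}}{(1-\xi)^2}=(q-T_*)+\bar T_1+\bar T_2\\
+\frac{\theta\,(f_1+f_2-f_0)}{(1-\xi)^2}.
\end{multline}
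The combination $f_1+f_2-f_0$ lies in $[-1,2]$. The last term thus has standard deviation at most $3\xi/(1-\xi)^2$.

For the first term,
\begin{equation}\label{eq:first}
\E(q-T_*)^2=\xi\,\E_{\sig}\big[q\,\mathbf 1\{B\le B_1+B_2\}\big].
\end{equation}
For the next two, note that $q$ is concave in $B$ and that $\int B\,dF_2=B_1$. Jensen's inequality gives $\bar T_1\le\xi B_1/p_1$, and likewise for detector 2. Hence
\begin{align}
\int\bar T_a^2\,dP_a&\le\int\frac{\xi B_a}{p_a}\,\bar T_a\,p_a\,dF_a\nonumber\\
&=\xi\,\E_0[B_aT_*]=\xi\,\E_{\sig}\Big[T_*\frac{B_a}{B}\Big].\label{eq:second}
\end{align}
The right sides of Eqs.~\eqref{eq:first} and~\eqref{eq:second}, with $a=1,2$, add up to $\xi\bar qw$. The standard deviations of the first three terms in Eq.~\eqref{eq:split} therefore add up to at most $\sqrt{3\xi\bar qw}$.

For a general $T$, we have $\phi_T=\phi_{T_*}+\phi_{T-T_*}$. Each of the three nonconstant terms in $\phi_{T-T_*}$ is a conditional mean of $T-T_*$ evaluated on data with distribution $R$, by Eq.~\eqref{eq:identity}. Each thus has root-mean-square value at most $\Delta$, and $\|\phi_{T-T_*}\|\le3\Delta$. Inserting these bounds in Eq.~\eqref{eq:lossvar} gives Eq.~\eqref{eq:price}. $\square$

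Finally, where $T_*>0$ we have $p_1p_2\le p+\xi^2B_1B_2$. Since $\E_0[B_1B_2]=1$,
\[
\int T_*^2\,d(P_1\otimes P_2)\le\E\,q^2+\xi^2=\xi\bar q+\xi^2 ,
\]
as used in Section~\ref{sec:sensitivity}.

\end{document}
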